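# A short proof of the Padé approximation theorem for Lévy processes with completely monotone jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackmann and Kuznetsov [*Ann. Appl. Probab.* **26** (2016) 328–359] proved that suitable Padé approximants of the Laplace exponent of a Lévy process with completely monotone jumps are exponents of hyperexponential processes, and that they converge exponentially fast. We give a short, self-contained proof, for both two-sided and one-sided jumps. All the positivity statements come from one test polynomial, and convergence comes from a geometric series. The same argument shows that the $[n/n]$ and $[n+2/n]$ approximants are hyperexponential exponents whenever they exist, even if the jumps are two-sided.

*MSC.* Primary 60G51; secondary 41A21.

*Keywords.* Lévy processes, complete monotonicity, hyperexponential processes, Padé approximation, Gaussian quadrature.

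## 1. Introduction

The Lévy models that fit market data well are rarely the ones in which it is easy to compute. The Variance Gamma, CGMY and Normal Inverse Gaussian processes have infinitely many small jumps, and pricing path-dependent options in these models is hard. Hyperexponential processes have rational Laplace exponents and explicit Wiener–Hopf factors, but only finitely many jumps in bounded time. The first three models all have completely monotone jumps, so one would like to approximate any such process by a hyperexponential one.

Jeannin and Pistorius [9] did this by a least squares fit of the Lévy density. Crosby, Le Saux and Mijatović [4] used truncation followed by numerical integration. Hackmann and Kuznetsov [8] found a method with no tuning parameters: replace the Laplace exponent $\psi$ by a Padé approximant. Their main result says that $\psi^{[n+1/n]}$ is the exponent of a hyperexponential process and converges to $\psi$ exponentially fast. For one-sided jumps the same holds for $\psi^{[n+2/n]}$, and for driftless subordinators it also holds for $\psi^{[n/n]}$. These statements are Theorems 1–4 of [8], and we prove all of them here.

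The idea is as follows. As in [8], we write $\psi$ in terms of the transform $\int(1-vz)^{-1}\eta(dv)$ of a positive measure. A rational approximant to this transform defines a linear functional that vanishes on the multiples of a polynomial $q$ and agrees with $\eta$ in low degrees. For a zero $x$ of $q$, we apply the functional to
$$|q(v)/(v-x)|^2 .$$
This one test shows that $x$ is real and simple, that it carries positive weight, and where it lies. Used with $n$ nodes, it gives the jumps of the approximating process. Used with $n+1$ nodes, it gives the sign of the drift or Gaussian coefficient. Apart from Bernstein's theorem and the basic facts about Lévy processes and characteristic functions, we quote nothing.

Section 2 contains the theorems of [8] and their proofs. Section 3 gives the extension to all three diagonals of the Padé table, with examples. Section 4 compares the argument with earlier ones and identifies its classical ingredients. The Appendix derives the existence of Gaussian quadrature from the same lemma.

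## 2. Main results

Let $X$ be a Lévy process with Laplace exponent $\psi(z)=\ln\mathbb E[e^{zX_1}]$. Assume that it has a Lévy density $\pi$ that decays exponentially at $\pm\infty$, and that $\pi(x)$ and $\pi(-x)$ are completely monotone on $(0,\infty)$. By Bernstein's theorem,
$$\pi(x)=\int_{\{v:\,vx>0\}}e^{-x/v}\,\mu^*(dv),$$
where $\mu^*$ is a positive measure on $I\setminus\{0\}$, with $I=[-1/\hat\rho,1/\rho]$ and $\rho,\hat\rho\in(0,\infty]$. As in [8], we denote this class by $\mathcal{CM}(\hat\rho,\rho)$. The process is *hyperexponential* if $\mu^*$ has finite support.

We say that $X$ has triple $(a,\sigma^2,\pi)_{h\equiv x}$ if
$$\psi(z)=az+\tfrac12\sigma^2z^2+\int_{\mathbb R}(e^{zx}-1-zx)\pi(x)\,dx,\qquad \operatorname{Re}z=0 .$$
For jumps of finite variation, the same process is said to have triple $(a-\int x\pi(x)\,dx,\sigma^2,\pi)_{h\equiv0}$. The first entry is then the linear drift.

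For a finite positive measure $\nu$ with compact support, put
$$m_j(\nu)=\int v^j\,\nu(dv),\qquad F_\nu(z)=\int\frac{\nu(dv)}{1-vz}.$$
Near zero, $F_\nu(z)=\sum_{j\ge0}m_j(\nu)z^j$. If $\nu$ is carried by $I$, then $F_\nu$ is analytic in
$$\Omega=\mathbb C\setminus\big((-\infty,-\hat\rho]\cup[\rho,\infty)\big)=\{z:\ 1-vz\neq0\text{ for all }v\in I\}.$$

**Definition 1.** The *Padé approximant* $f^{[m/n]}$ is a quotient of polynomials $P/Q$ with $\deg P\le m$, $\deg Q\le n$, $Q(0)=1$ and $P/Q=f+O(z^{m+n+1})$ as $z\to0$.

It is unique if it exists: for two such quotients, $P_1Q_2-P_2Q_1$ has degree at most $m+n$ and is $O(z^{m+n+1})$.

The first lemma is the integral representation used in [8]; see also Rogers [12].

**Lemma 1.** *The measure $\eta(dv)=\frac12\sigma^2\delta_0(dv)+|v|^3\mu^*(dv)$ is finite, and*
$$\psi(z)=az+z^2F_\eta(z).\tag{1}$$
*Conversely, let $a\in\mathbb R$ and let $\eta$ be any finite positive measure with compact support. Then (1) is the Laplace exponent of the process with triple $(a,\sigma^2,\pi)_{h\equiv x}$, where*
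$$\sigma^2=2\eta(\{0\}),\qquad \pi(x)=\int_{\{v:\,vx>0\}}|v|^{-3}e^{-x/v}\,\eta(dv).$$
*This process is hyperexponential exactly when $\eta$ has finite support.*

*Proof.* For $v\ne0$ and $\operatorname{Re}z=0$,
$$\int_{\{x:\,vx>0\}}x^2e^{-x/v}dx=2|v|^3,\qquad \int_{\{x:\,vx>0\}}(e^{zx}-1-zx)e^{-x/v}dx=\frac{|v|^3z^2}{1-vz}.$$
Integrate both identities against $\mu^*$. The first shows that $\eta$ is finite if and only if $\int x^2\pi(x)\,dx<\infty$. It also justifies Fubini's theorem in the second, because $|e^{zx}-1-zx|\le|z|^2x^2/2$. This gives both directions. ∎

Formula (1) continues $\psi$ analytically to $\Omega$. The next lemma is the heart of the proof.

**Lemma 2.** *Let $d\ge1$, and let $\nu$ be a finite positive measure whose support is compact and has at least $d$ points. Let $G=A/Q$, where $A,Q$ are real polynomials with $\deg A<d$, $\deg Q\le d$ and $Q(0)=1$. If $G=F_\nu+O(z^{2d-1})$, then*
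$$G(z)=\sum_{i=1}^d\frac{w_i}{1-x_iz}\qquad\text{with distinct real }x_i\text{ and }w_i>0.\tag{2}$$
*If $G=F_\nu+O(z^{2d})$, then each $x_i$ is the mean of a probability measure that is absolutely continuous with respect to $\nu$.*

*Proof.* Define a linear functional $L$ on $\mathbb C[v]$ by $G(z)=\sum_jL(v^j)z^j$. It is real on real polynomials, and $L(p)=\int p\,d\nu$ when $\deg p\le2d-2$. Let $q(v)=v^dQ(1/v)$, a monic polynomial of degree $d$. The coefficient of $z^{d+j}$ in $QG=A$ is $L(v^jq)$, so $L$ vanishes on all multiples of $q$.

Let $x\in\mathbb C$ be a zero of $q$. Put $f=q/(v-x)$ and $s=f\bar f$, where the bar conjugates the coefficients. Then $s$ is a real polynomial of degree $2d-2$, and $q$ divides $(v-x)s$. Hence
$$L(s)=\int|f|^2d\nu>0,\qquad L(vs)=x\,L(s).\tag{3}$$
The inequality is strict because $f$ has fewer than $d$ zeros. By (3), $x$ is real. It is also a simple zero, since otherwise $q$ would divide $s$ and $L(s)$ would vanish.

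Thus $q$ has distinct real zeros $x_1,\dots,x_d$. Every polynomial $p$ differs from its Lagrange interpolant at these points by a multiple of $q$. So $L(p)=\sum_iw_ip(x_i)$ for some numbers $w_i$ independent of $p$. Taking $p=v^j$ gives the formula in (2). Taking $p=s$ with $x=x_i$ gives $w_if(x_i)^2=L(s)>0$, so $w_i>0$.

Under the last hypothesis we also have $L(vs)=\int vs\,d\nu$. Then (3) says that $x$ is the mean of $s\,d\nu/\int s\,d\nu$. ∎

Fix $n\ge1$, and let $\nu$ be a finite positive measure on $I$ with more than $n$ points in its support. Its *Gaussian quadrature* of order $n$ is the measure $\tilde\nu=\sum_{i=1}^nw_i\delta_{x_i}$ that has the same moments $m_0,\dots,m_{2n-1}$ as $\nu$. Equivalently,
$$F_{\tilde\nu}(z)=F_\nu(z)+O(z^{2n}).\tag{4}$$
By Lemma 2 with $d=n$, it exists, its weights $w_i$ are positive, and its nodes $x_i$ lie in $I$. The nodes are positive if $\nu$ is carried by $(0,\infty)$. The details are in the Appendix. If the support of $\nu$ has at most $n$ points, we set $\tilde\nu=\nu$, and sums over $i$ run over its atoms.

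**Lemma 3.** *For $z\in\Omega$, put $\alpha=1-z/\rho$, $\beta=1+z/\hat\rho$ and $\theta=|\alpha-\beta|/(|\alpha|+|\beta|)$. Then $\theta<1$ and*
$$|F_\nu(z)-F_{\tilde\nu}(z)|\le m_0(\nu)\,\varepsilon_n(z),\qquad\text{where}\quad \varepsilon_n(z)=\frac{4\,\theta^{2n}}{|\alpha|+|\beta|-|\alpha-\beta|}.$$

*Proof.* As $v$ runs over $I$, the point $1-vz$ traces the segment $[\alpha,\beta]$. This segment misses $0$, so $\theta<1$. Put
$$c=\frac{|\alpha|/\alpha+|\beta|/\beta}{|\alpha|+|\beta|},\qquad r(v)=1-c(1-vz).$$
We have $1-c\alpha=\frac{|\beta|}{\beta}\cdot\frac{\beta-\alpha}{|\alpha|+|\beta|}$, and symmetrically for $1-c\beta$. So the affine function $r$ has modulus $\theta$ at both ends of $I$, and hence at most $\theta$ on $I$. Therefore
$$\frac1{1-vz}=c\sum_{j\ge0}r(v)^j,\qquad v\in I.$$
The terms with $j<2n$ have the same integral under $\nu$ and $\tilde\nu$. The remaining terms contribute at most $2m_0(\nu)|c|\theta^{2n}/(1-\theta)$ to the difference. Finally, $|c|\le2/(|\alpha|+|\beta|)$. ∎

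### 2.1. Processes with two-sided jumps

The following statement comprises Theorems 1 and 2 of [8], with an explicit error bound added.

**Theorem 1.** *Let $X\in\mathcal{CM}(\hat\rho,\rho)$ have triple $(a,0,\pi)_{h\equiv x}$. Let $x_i,w_i$ be the nodes and weights of the Gaussian quadrature of order $n$ for $\eta=|v|^3\mu^*$, and put*
$$\psi_n(z)=az+z^2\sum_i\frac{w_i}{1-x_iz}.$$

(i) *$\psi_n=\psi^{[n+1/n]}$.*

(ii) *$\psi_n$ is the Laplace exponent of a hyperexponential process $X^{(n)}$ with triple $(a,\sigma_n^2,\pi_n)_{h\equiv x}$, where*
$$\sigma_n^2=2\sum_{i:\,x_i=0}w_i,\qquad \pi_n(x)=\sum_{i:\,x_ix>0}w_i|x_i|^{-3}e^{-x/x_i}.$$

(iii) *$X_1^{(n)}$ and $X_1$ have the same moments of orders $1,\dots,2n+1$.*

(iv) *$|\psi_n(z)-\psi(z)|\le m_0(\eta)|z|^2\varepsilon_n(z)$ on $\Omega$. In particular, on each compact subset of $\Omega$ we have $|\psi_n-\psi|<c_1e^{-c_2n}$ for all $n\ge1$, with constants $c_1,c_2>0$. Moreover, $X^{(n)}_t\to X_t$ in distribution for every $t\ge0$.*

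*Proof.* We have $\psi_n=az+z^2F_{\tilde\eta}$, so (ii) is Lemma 1 applied to $\tilde\eta$.

By (1) and (4), $\psi-\psi_n=z^2(F_\eta-F_{\tilde\eta})=O(z^{2n+2})$. Over the denominator $\prod_i(1-x_iz)$, the numerator of $\psi_n$ has degree at most $n+1$. This proves (i). It also shows that the first $2n+1$ cumulants agree, which proves (iii).

The bound in (iv) is Lemma 3. On a compact subset of $\Omega$, continuity keeps $\theta$ away from $1$ and the denominator of $\varepsilon_n$ away from $0$. Since $\Omega$ contains the imaginary axis, the characteristic functions converge. ∎

### 2.2. Processes with one-sided jumps

Replacing $X$ by $-X$ if necessary, we assume that the jumps are positive. Then $\hat\rho=\infty$ and $\Omega=\mathbb C\setminus[\rho,\infty)$. The next statement comprises Theorems 3 and 4 of [8].

**Theorem 2.** *Let $X\in\mathcal{CM}(\infty,\rho)$ have no Gaussian component. Let $k\in\{1,2\}$; if $X$ is a driftless subordinator, allow also $k=0$. Let $x_i,w_i$ be the nodes and weights of the Gaussian quadrature of order $n$ for $\nu_k=v^{2+k}\mu^*$.*

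(i) *The $[n+k/n]$ approximant exists and equals*
$$\psi^{[n+k/n]}(z)=\sum_{j=1}^k\psi^{(j)}(0)\frac{z^j}{j!}+z^{k+1}\sum_i\frac{w_i}{1-x_iz}.\tag{5}$$

(ii) *It is the Laplace exponent of a hyperexponential process with Lévy density $\pi_n(x)=\mathbf 1_{\{x>0\}}\sum_iw_ix_i^{-2-k}e^{-x/x_i}$ and triple*
$$\begin{cases}(0,0,\pi_n)_{h\equiv0},&k=0,\\ (\psi'(0),0,\pi_n)_{h\equiv x}=(b_1,0,\pi_n)_{h\equiv0},&k=1,\\ (\psi'(0),2b_2,\pi_n)_{h\equiv x},&k=2,\end{cases}$$
*where $b_k=\psi^{(k)}(0)/k!-\sum_iw_i/x_i$. If $k=2$, or if $k=1$ and $X$ is a driftless subordinator, then $b_k>0$. The only exception is the trivial case in which $\mu^*$ has at most $n$ support points; then the approximant is $\psi$ itself and $b_k=0$.*

(iii) *$|\psi^{[n+k/n]}(z)-\psi(z)|\le m_0(\nu_k)|z|^{k+1}\varepsilon_n(z)$ on $\Omega$. Hence the approximants converge exponentially fast on compact subsets of $\Omega$, and the processes converge in distribution as in Theorem 1.*

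*Proof.* Here $\nu_1=\eta$ and $\nu_2=v\eta$. For a driftless subordinator we also have $m_0(\nu_0)=\int x\pi(x)\,dx=a<\infty$. The identity $F_\nu=m_0(\nu)+zF_{v\nu}$ therefore turns (1) into
$$\psi(z)=\sum_{j=1}^k\psi^{(j)}(0)\frac{z^j}{j!}+z^{k+1}F_{\nu_k}(z).$$
Replacing $\nu_k$ by $\tilde\nu_k$ gives the right side of (5). So (i) and (iii) follow from (4) and Lemma 3, as in Theorem 1.

We turn to (ii), and begin with the sign of $b_k$. In the two stated cases, $\psi^{(k)}(0)/k!=m_0(\nu_{k-1})$. In the trivial case $\tilde\nu_k=\nu_k$, so $b_k=0$. Otherwise consider
$$H(z):=m_0(\nu_{k-1})+zF_{\tilde\nu_k}(z)=b_k+\sum_{i=1}^n\frac{w_i/x_i}{1-x_iz}.$$
Its numerator and denominator have degree at most $n$, and $H=F_{\nu_{k-1}}+O(z^{2n+1})$ by (4). Lemma 2 with $d=n+1$ writes $H$ in the form (2), with $n+1$ distinct nodes and positive weights. Since $H$ has only $n$ poles, one of these nodes is $0$. Its weight is $H(\infty)=b_k$, so $b_k>0$.

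Now (5) equals $\psi'(0)z+z^2F_{\eta_n}(z)$, where
$$\eta_n=\sum_iw_ix_i^{1-k}\delta_{x_i}+\mathbf 1_{\{k=2\}}\,b_2\delta_0 .$$
For $k=0$ this uses $\sum_iw_i=m_0(\nu_0)=\psi'(0)$. The measure $\eta_n$ is positive, so Lemma 1 gives the density and the triples with $h\equiv x$. The linear drift is $\psi'(0)-\sum_iw_ix_i^{-k}$, which is $0$ for $k=0$ and $b_1$ for $k=1$. ∎

## 3. An extension and explicit examples

Hackmann and Kuznetsov expected that $\psi^{[n/n]}$ and $\psi^{[n+2/n]}$ need not be hyperexponential exponents when the jumps are two-sided. They expected the same of $\psi^{[n/n]}$ for one-sided jumps of infinite variation, and had no counterexample in either case [8, end of Sections 2.1 and 2.2]. Lemma 2 shows that the only possible failure is that the approximant does not exist.

**Theorem 3.** *Let $X\in\mathcal{CM}(\hat\rho,\rho)$, with any drift and Gaussian component. Let $n\ge1$ and $k\in\{0,1,2\}$. If $\psi^{[n+k/n]}$ exists, then it is the Laplace exponent of a hyperexponential process.*

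*Proof.* Write the approximant as $P/Q$. Taking real parts of the coefficients preserves $P-Q\psi=O(z^{2n+k+1})$, so we may assume that $P$ and $Q$ are real. Put $d=n$ for $k=0,1$, and $d=n+1$ for $k=2$. Then $A=(P-azQ)/z^2$ is a polynomial of degree less than $d$, and
$$P/Q=az+z^2A/Q,\qquad A/Q=F_\eta+O(z^{2n+k-1}),\qquad 2n+k-1\ge2d-1 .$$
If $\eta$ has at least $d$ support points, apply Lemma 2 and then Lemma 1.

Otherwise $X$ is hyperexponential and $F_\eta=A_1/Q_1$ with $\deg A_1,\deg Q_1<d$. The polynomial $AQ_1-A_1Q$ has degree less than $2d-1$ and is $O(z^{2d-1})$. Hence it vanishes, and $P/Q=\psi$. ∎

**Example 1.** Write $\psi(z)=az+\gamma_2z^2+\gamma_3z^3+\cdots$, and suppose $\pi\ne0$, so that $\gamma_2,\gamma_4>0$.

- If $a=0$, then $\psi^{[1/1]}$ does not exist, since its numerator would have to vanish.
- If $a\ne0$, then $\psi^{[1/1]}(z)=az/(1-\gamma_2z/a)$. For $a<0$ this process has only negative jumps, even if $X$ has none. So the nodes in Theorem 3 can leave $I$, and Lemma 3 need not apply.
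- If $X$ is symmetric, then $\psi^{[3/1]}$ does not exist. Indeed $\gamma_3=0$, so the coefficient of $z^4$ in $Q\psi$ is $\gamma_4\ne0$ for every admissible $Q$.

**Example 2.** For the Gamma subordinator, $\psi(z)=-\ln(1-z)$ and $\nu_k(dv)=v^kdv$ on $(0,1)$. For $k\in\{0,1,2\}$ and $z\notin[1,\infty)$, Theorem 2 gives
$$\big|\psi^{[n+k/n]}(z)-\psi(z)\big|\le\frac{4|z|^{k+1}}{(k+1)(1+|1-z|-|z|)}\left(\frac{|z|}{1+|1-z|}\right)^{2n}.$$

## 4. Concluding remarks

Theorems 1 and 2, the representation (1) and the choice of the measures $\nu_k$ are due to Hackmann and Kuznetsov. Their proof has three main inputs.

1. The properties of Gaussian quadrature, and its link with Padé approximants, are quoted from the theory of orthogonal polynomials.
2. For convergence, they pass to a Stieltjes function by a Möbius substitution. They then use two invariance theorems for the Padé table and an error theorem for Stieltjes series [3, Theorems 1.5.2, 1.5.4 and 5.4.4].
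3. For the sign of $b_k$, they use a theorem on reciprocals of Stieltjes functions and a third invariance theorem [3, Theorem 1.5.3].

Here the first and third inputs are two uses of Lemma 2, and the second is replaced by Lemma 3. Another route to the $[n+1/n]$ positivity statement, given in [8, Theorem 5], quotes Donoghue's interpolation theorem for Pick functions [6]. That theorem contains the positivity which we prove directly.

The ingredients of our proof have classical antecedents. In the language of moment problems, Lemma 2 is the theorem on quasi-orthogonal polynomials and their positive quadratures, which goes back to M. Riesz (see [1, Chapter 1]). Testing against squares is the traditional device there. The lemma is also a case of the flat extension principle of Curto and Fialkow [5], and $b_k$ is the endpoint weight of a Gauss–Radau rule (see [7]). Allen et al. [2] treat the Padé table of a Stieltjes series by orthogonal polynomials. Simon [13] treats Stieltjes and Hamburger series by finite Jacobi matrices.

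The convergence in Lemma 3 is a form of Markov's theorem [10], and bounding a quadrature error by polynomial approximation is standard. The constant $c$ is the parameter of Richardson's iteration for a complex segment [11]. Chebyshev polynomials would give a smaller ratio than $\theta$, but the theorems of [8] do not need it.

Our contribution is the reduction of all of Theorems 1–4 of [8] to these two short arguments, together with Theorem 3, which we have not seen stated before.

## Appendix: Gaussian quadrature

Let $\nu$ be a finite positive measure on $I$ with more than $n$ support points, and write $m_j=m_j(\nu)$. The matrix $(m_{i+j})_{0\le i,j<n}$ is the Gram matrix of $1,v,\dots,v^{n-1}$ in $L^2(\nu)$, so it is invertible. Hence there is a real polynomial $Q=1+Q_1z+\dots+Q_nz^n$ with
$$\sum_{i=0}^{n-1}m_{i+j}Q_{n-i}=-m_{n+j},\qquad 0\le j<n .$$
These equations say that $QF_\nu=A+O(z^{2n})$ with $\deg A<n$. Lemma 2 with $d=n$ gives $A/Q=F_{\tilde\nu}$, where $\tilde\nu=\sum_{i=1}^nw_i\delta_{x_i}$ and $w_i>0$. This is (4).

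Each node is the mean of a probability measure that is absolutely continuous with respect to $\nu$. It therefore lies in $I$, and it is positive if $\nu$ is carried by $(0,\infty)$. Finally, $\tilde\nu$ is unique, because $F_{\tilde\nu}=F_\nu^{[n-1/n]}$.
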